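\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\bR}{{\bf R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\dv}{\mathop{\rm div}}

\begin{document}

\begin{center}
{\Large\bf Stability of matter, saturation and fission in the inequivalent quantizations of the Calogero model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the large $N$ behaviour of the Calogero model with coupling $g=2\nu(\nu-1)$, where $\frac12<\nu<\frac32$ and $\nu\neq1$, under the two-parameter family of permutation invariant boundary conditions at two-body collisions. The ground state energy $\cE_N$ is always bounded below by $-CN$, even if the potential and the boundary condition are both attractive. This fails at $\nu=1$, where $\cE_N$ can be of order $-N^3$. When the boundary condition binds a pair, collapse is prevented in different ways on the two sides of that point. For $\nu<1$, any number of particles is bound into a liquid drop of length of order $N$, and $\cE_N+bN$ is of exact order $\log N$ for some $b>0$. For $\nu>1$, there is no ground state once $\log N>1+1/(\nu(\nu-1))$, and large systems break into molecules of bounded size. We also prove the existence of the thermodynamic limit and the validity of Thomas--Fermi theory for all these quantizations. A liquid phase exists precisely for the binding ones with $\nu<1$.
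\end{abstract}

\section{Introduction}

The Calogero model \cite{Cal3,CalN} describes $N$ particles on the line with an inverse square pair potential. In units with $\hbar=2m=1$, and leaving the confining potential aside for the moment, its formal Hamiltonian is
\begin{equation}
H=-\sum_{i=1}^N\partial_i^2+g\sum_{i<j}(x_i-x_j)^{-2},\qquad g=2\nu(\nu-1).
\label{H}
\end{equation}
We assume throughout that
\begin{equation}
\tfrac12<\nu<\tfrac32,\qquad \nu\neq1 .
\label{range}
\end{equation}
In this range (\ref{H}) does not determine the dynamics. As the distance $a$ between two particles tends to zero, the local solutions $a^\nu$ and $a^{1-\nu}$ are both square integrable. Self-adjointness therefore allows the boundary condition
\begin{equation}
\psi\ \propto\ a^{1-\nu}+\frac{\gamma}{2\nu-1}\,a^{\nu}+\cdots
\label{bc}
\end{equation}
with any $\gamma\in\bR\cup\{\infty\}$. Calogero's solution corresponds to $\gamma=\infty$. Two particles form a bound state precisely if $\gamma<0$, and we then call the boundary condition attractive.

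For $N=3$, the inequivalent quantizations were analysed by Feh\'er, Tsutsui and F\"ul\"op \cite{FTF}, after a special case had been solved in \cite{Veigy}. They separated the variables and found that some quantizations must be rejected, because their energy is not bounded below. Since the applications concern large systems, they asked for an extension to arbitrary $N$, and also for an approach that does not separate the variables. For general $N$, boundary conditions at the simultaneous collision of all particles were studied in \cite{BG}; they produce bound states only for $N=3,4$. Energy estimates uniform in $N$ were proved by Lundholm and Solovej \cite{LS} for $\gamma=\infty$ and $\nu\geq1$. Their method, like its extension in \cite{LPS}, is applied to non-negative interactions.

We know of no earlier result on large systems with an attractive boundary condition, except at the excluded point $\nu=1$. There the model is the Bose gas with a delta interaction. For $\gamma<0$ its ground state energy is \cite{McG}
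\begin{equation}
\cE_N=-\tfrac13\gamma^2N(N^2-1),
\label{mcg}
\end{equation}
so that the system collapses and has no thermodynamic limit. One might expect the same for $\nu<1$, where the potential adds a further attraction.

Our aim is to show that the collapse occurs only at $\nu=1$, and to find what happens instead. With $\cE_N$ denoting the bottom of the spectrum, the main result is the following.

\medskip\noindent
{\em For every $\nu$ in (\ref{range}) and every $\gamma$, the limit $b=-\lim\cE_N/N$ exists and is finite. Suppose that $\gamma<0$, in which case $b>0$.}

{\em If $\nu<1$, then the relative motion has a ground state for every $N\geq2$. Its mean length is of order $N$, and $c\log N\leq\cE_N+bN\leq C\log N$ with positive constants $c,C$.}

{\em If $\nu>1$, then the relative motion has no ground state when $\log N>1+1/(\nu(\nu-1))$, and $\cE_N+bN$ stays bounded.}

\medskip

The paper is arranged as follows. Section 2 defines the Hamiltonians by quadratic forms. It also explains why the results cover bosons, fermions and distinguishable particles that tunnel through each other. Section 3 shows how a large system can be split into clusters of bounded size, with an error that is small uniformly in $N$. This rests on a Hardy inequality proved in Appendix A.

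The linear lower bound on the energy is derived in Section 4. There we also treat the angular Hamiltonian of \cite{FTF} for general $N$, and show that each of its boundary conditions becomes permissible when $N$ is large enough. Section 5, supplemented by Appendix B, proves the above dichotomy. For $\nu<1$ and large $N$ it also exhibits infinitely many bound states.

In Section 6 we construct the energy density $e(\rho)$ of the infinite system and prove that it governs the energy in slowly varying traps. It is linear at small density, as for a liquid coexisting with the vacuum, if and only if $\nu<1$ and $\gamma<0$. Section 7 computes $e(\rho)$ in limiting cases. Open problems are collected in Section 8.

Several ingredients are borrowed. Bounding the energy of neighbouring particles from below follows the local exclusion method of \cite{LS}. That a truncated Jastrow function generates three-body terms is known from \cite{JK,PBOC}. The localization formula and the treatment of the essential spectrum are standard \cite{CFKS}, as is the packing of boxes \cite{Ruelle}. The bound on the size of molecules adapts Lieb's multiplier argument for negative ions \cite{Lieb}. Thomas--Fermi theory for Calogero's own quantization was discussed heuristically in \cite{SB}.

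\section{The definition of the $N$-particle Hamiltonian}

\subsection{A fixed ordering of the particles}

Put $k=1-\nu$ and $s=1+2k$. Then $0<|k|<\frac12$, $0<s<2$ and $g=2k(k-1)$. On the sector $\cC_N=\{x_1<\dots<x_N\}$ we use the notations
\[
x_{ij}=x_j-x_i,\qquad a_p=x_{p+1}-x_p,\qquad \Delta=\prod_{i<j}x_{ij}.
\]
The $a_p$ are the gaps, the sets $a_p=0$ are the walls, and the sets $a_p=a_{p+1}=0$ are the triple collisions. We write $\av{A}=\av{A}_\psi=\int A|\psi|^2$. Positive constants $c,C$ may change from line to line. They do not depend on $N$ unless this is indicated, and in Sections 3 and 4 they do not depend on $\gamma$ either.

Let $\cD_N$ consist of the functions $\psi=\Delta^kf$, where $f$ is Lipschitz on the closed sector and has compact support disjoint from the triple collisions. With $U_t=t^{-s}\,\#\{p: a_p<t\}$, define
\begin{equation}
Q[\psi]=\int_{\cC_N}\Delta^{2k}|\nabla f|^2,\qquad
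B[\psi]=s\lim_{t\to0}\av{U_t},\qquad q=Q+2\gamma B .
\label{forms}
\end{equation}
Thus $B$ is the sum over the walls of the integrals of the boundary values of $a_p^{-2k}|\psi|^2$. On $C_c^\infty(\cC_N)$, $q$ is the form of (\ref{H}). Its natural boundary condition is $\frac12a_p^{2k}(\partial_{p+1}-\partial_p)f=\gamma f$, which is (\ref{bc}).

The form $Q$ is closable, because its weight is smooth and positive inside the sector. We shall see in Section 4 that $B$ has relative bound zero with respect to $Q$. The closure of $q$ then defines a self-adjoint Hamiltonian. At triple collisions our definition makes the Friedrichs choice, and we do not consider additional many-body contact interactions.

For $\gamma=\infty$ we take the Friedrichs extension from $C_c^\infty(\cC_N)$. It is obtained from (\ref{forms}) by putting $k=\nu$ and dropping $B$, since for this exponent a cutoff at distance $t$ from the walls costs only $O(t^{2\nu-1})$. Section 3 applies to this exponent without change.

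Applied to functions of the gaps alone, and integrated over the gaps, the same formulae define the relative Hamiltonian $h_N$. We put $\cE_N=\inf\sigma(h_N)$ and $\cE_1=0$. Then $\cE_N$ is also the infimum of $q$ on normalized elements of $\cD_N$. Translation invariant inequalities on $\cD_N$ pass to relative wave functions, as one sees by multiplying with a very wide function of the centre of mass.

\subsection{Tunnelling and statistics}

On the whole of $\bR^N$ take $\psi=|\Delta|^kf$, with $f$ as above on each of the $N!$ sectors. On a wall, let $f_e$ and $f_o$ be half the sum and half the difference of the two boundary values $f_\pm$. Replace the boundary density $2\gamma(|f_+|^2+|f_-|^2)$ by $4\gamma_e|f_e|^2+4\gamma_o|f_o|^2$. An infinite coupling means that the corresponding part must vanish.

This is the two-parameter family described in \cite{FTF} by the matrices $U=e^{i\alpha}e^{i\beta\sigma_1}$. The couplings $\gamma_e,\gamma_o$ are negative multiples of $\tan\frac{\alpha\pm\beta}2$, and the particles tunnel if $\gamma_e\neq\gamma_o$. In \cite{FTF} the condition is imposed in the angular variable, which makes the couplings depend on the size of the whole system. We treat that version in Section 4.2 and otherwise keep the couplings constant.

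For bosons the problem is that of Section 2.1 with $\gamma=\gamma_e$, and for fermions it is that with $\gamma=\gamma_o$. Without any symmetry, put $\gamma=\min(\gamma_e,\gamma_o)$ and replace $f$ by $(\sum_{\sigma\in S_N}|f\circ\sigma|^2)^{1/2}$ on $\cC_N$. This preserves the norm and the expectation of every symmetric potential, and it does not increase the energy. The ground state problem is therefore again that of Section 2.1, to which we restrict ourselves from now on.

\section{Decomposition into clusters}

\subsection{Basic identities}

Let $w=k\nabla\log\Delta$. The three-body terms in $|w|^2$ cancel, which gives Calogero's identity
\begin{equation}
\dv w+|w|^2=g\sum_{i<j}x_{ij}^{-2}.
\label{cal}
\end{equation}
If the real vector field $v$ is Lipschitz near the support of $\psi\in\cD_N$, partial integration yields
\begin{equation}
\int\Delta^{2k}|\nabla f+vf|^2=Q[\psi]-\big\langle\dv v+|w|^2-|w-v|^2\big\rangle .
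\label{field}
\end{equation}
This holds if $k>0$, or if $v_p=v_{p+1}$ on every wall $a_p=0$. The boundary terms at $a_p=t$ are respectively $O(t^{2k})$ and $O(t^{2k+1})$.

A set $\pi$ of gaps, called cuts, divides the particles into clusters of consecutive ones. Let $\Delta_\pi$ be the product of the $x_{ij}$ over pairs in the same cluster, and $X_\pi$ the sum of $x_{ij}^{-2}$ over pairs in different clusters. Let $q_\pi$ and $Q_\pi$ be the sums of the forms of the clusters, each acting in its own variables. If $\psi$ vanishes near the walls belonging to $\pi$, its extension by zero is admissible for each cluster. Applying (\ref{field}) with $v=k\nabla\log(\Delta/\Delta_\pi)$, and using (\ref{cal}), we get
\begin{equation}
q[\psi]=q_\pi[\psi]+g\av{X_\pi}.
\label{cut}
\end{equation}
For a single cut we write $X_p$ instead of $X_{\{p\}}$. We also need the localization formula
\begin{equation}
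q[\psi]=\sum_\alpha q[\chi_\alpha\psi]-\Big\langle\sum_\alpha|\nabla\chi_\alpha|^2\Big\rangle ,
\label{ims}
\end{equation}
valid for real Lipschitz functions with $\sum\chi_\alpha^2=1$.

\subsection{A Hardy inequality}

Define $W_d=\sum_{i=1}^{N-d}x_{i,i+d}^{-2}$. This decreases with $d$, and the convexity of $x^{-2}$ gives $W_{jd}\leq W_d/j^2$. Together with a second use of convexity, this shows that
\begin{equation}
W_d\leq\frac{4m^2}{d^2}W_m\quad(d\geq m),\qquad
W_d\geq\frac{(N-d)^3}{d^2x_{1N}^2}\quad(d<N).
\label{W}
\end{equation}
In Appendix A we prove that {\em there are an integer $R\geq12$ and a constant $c>0$, depending only on $k$, such that}
\begin{equation}
Q[\psi]\geq c\av{W_R}\qquad\hbox{\em for all $N$ and all $\psi\in\cD_N$.}
\label{hardy}
\end{equation}
Here the assumption $k\neq0$ is essential. We keep $R$ fixed in what follows.

\subsection{Cutting the chain of particles}

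Consider a window of $m$ consecutive gaps with sum $\ell>0$. For $p$ in the window put $\phi_p=(a_p/\ell-1/2m)_+$ and $\chi_p=\phi_p/(\sum_{p'}\phi_{p'}^2)^{1/2}$. Since the largest gap is at least $\ell/m$, we have
\begin{equation}
\sum_p\chi_p^2=1,\qquad \sum_p|\nabla\chi_p|^2\leq C_m\ell^{-2},\qquad
a_p\geq\ell/2m\ \ \hbox{if }\chi_p\neq0 .
\label{window}
\end{equation}

Now fix $n\geq R$. Choose a residue class modulo $n$, and take the disjoint windows $\{a_i,\dots,a_{i+R-1}\}$ with $i$ in this class and $1\leq i\leq N-R$. Choose one cut in each window. Let $\alpha$ denote all these choices and $\pi_\alpha$ the set of cuts. Let $\chi_\alpha$ be $n^{-1/2}$ times the product of the corresponding $\chi_p$. Then $\sum\chi_\alpha^2=1$, and each $\pi_\alpha$ defines at most $N/n+2$ clusters, of at most $n+R$ particles each. By (\ref{window}),
\begin{equation}
\sum_\alpha|\nabla\chi_\alpha|^2+\sum_\alpha\chi_\alpha^2\sum_{p\in\pi_\alpha}a_p^{-2}\leq\frac Cn W_R .
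\label{grad}
\end{equation}
The interaction between the clusters satisfies
\begin{equation}
\sum_{d=2R}^{n}\frac d{2n}W_d\ \leq\ \sum_\alpha\chi_\alpha^2X_{\pi_\alpha}\ \leq\ C\,\frac{\log n}n\,W_R .
\label{cross}
\end{equation}
Indeed, the pairs $(j,j+d)$ with $d\leq R$ contribute at most $R^2a_p^{-2}$ for each cut $p$, and (\ref{grad}) applies. A pair with $d>R$ can be separated for at most $2d$ of the residue classes. By (\ref{W}), these pairs contribute at most $\sum_{d>R}\min(1,2d/n)\,4R^2d^{-2}W_R$. Conversely, if $2R\leq d\leq n$, then for at least $d/2$ residue classes a whole window lies between the two particles. This gives the lower bound.

Combining (\ref{cut}) and (\ref{ims}), we obtain
\begin{equation}
q[\psi]=\sum_\alpha q_{\pi_\alpha}[\chi_\alpha\psi]
+\sum_\alpha\big\langle g\chi_\alpha^2X_{\pi_\alpha}-|\nabla\chi_\alpha|^2\big\rangle .
\label{split}
\end{equation}
In view of (\ref{hardy}), it follows that {\em for every $N$ and every $\gamma$}
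\begin{equation}
\Big|\,q[\psi]-\sum_\alpha q_{\pi_\alpha}[\chi_\alpha\psi]\,\Big|\leq C\,\frac{\log n}n\,Q[\psi].
\label{error}
\end{equation}

\section{Lower bounds on the energy}

\subsection{Stability of matter}

The basic estimate is that {\em for all $N$, all $t,\eps>0$ and all $\psi\in\cD_N$,}
\begin{equation}
\av{U_t}\leq\eps\,Q[\psi]+C\eps^{-s/(2-s)}N\|\psi\|^2 .
\label{trace}
\end{equation}
By (\ref{forms}), the same bound holds for $B/s$. Thus {\em $q$ is closable for every real $\gamma$, and}
\begin{equation}
q[\psi]\geq\tfrac12Q[\psi]-C|\gamma|^{2/(2\nu-1)}N\|\psi\|^2 .
\label{stab}
\end{equation}

To prove (\ref{trace}), we first show by induction on $N$ that, for all $t,L>0$,
\begin{equation}
\av{U_t}\leq C_N\big(L^{2-s}Q[\psi]+L^{-s}\|\psi\|^2\big).
\label{finite}
\end{equation}
By scaling it suffices to treat $L=1$. For $N=2$ we have $U_t\leq1$ if $t\geq1$. If $t<1$, the claim follows from
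\[
\sup_{0\leq a\leq1}|f|^2\leq C\int_0^1\big(|\partial_af|^2+|f|^2\big)a^{2k}\,da ,
\]
which holds because $a^{-2k}$ is integrable.

Let $N\geq3$, and put $r^2=\sum(x_i-\bar x)^2$, where $\bar x$ is the centre of mass. Use (\ref{window}) for the window of all gaps, and apply the induction hypothesis to the two clusters. The cut gap contributes at most $a_p^{-s}\leq C_Nr^{-s}$ to $U_t$. With (\ref{cut}) and (\ref{ims}) this gives, for every $L$,
\[
\av{U_t}\leq C_N\Big(L^{2-s}\big(Q[\psi]+\av{r^{-2}}\big)+L^{-s}\|\psi\|^2+\av{r^{-s}}\Big).
\]
Take a dyadic partition $\sum_{j\geq0}\zeta_j(r)^2=1$. Here $\zeta_0$ is supported in $r\geq\frac12$, the other $\zeta_j$ are supported where $r$ is comparable to $2^{-j}$, and $|\zeta_j'|\leq C2^j$. Apply the last inequality to $\zeta_j\psi$ with $L=2^{-j}$ and sum over $j$. The result is
\[
\av{U_t}\leq C_N\big(Q[\psi]+\|\psi\|^2+\av{r^{-s}}\big).
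\]
The radial part of the measure $\Delta^{2k}dx$ is $r^{D-1}dr$ with $D=(N-1)(1+kN)$, and $f$ vanishes near $r=0$. If $D\neq2$, then $r^{-s}\leq1+r^{-2}$ is controlled by the radial Hardy inequality with constant $(D-2)^2/4$. If $D=2$, we use that $r^{-s}$ is form bounded in the plane, since $s<2$. This proves (\ref{finite}).

For general $N$, use the decomposition of Section 3.3 with $n=R$, and apply (\ref{finite}) to clusters of at most $2R$ particles. Each cut gap contributes at most $1+a_p^{-2}$. Hence (\ref{hardy}), (\ref{grad}) and (\ref{error}) give $\av{U_t}\leq C(Q[\psi]+N\|\psi\|^2)$. Rescaling yields (\ref{trace}).

We note a consequence for later use. If $Q[\psi]$ and $\|\psi\|$ are bounded and $N$ is fixed, then the mass of $\psi$ within distance $t$ of the walls is $O(t^s)$. By Rellich's theorem in the interior, restriction to a bounded set is therefore a compact map from the form domain to $L^2$.

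\subsection{The angular Hamiltonian}

The construction of \cite{FTF} imposes (\ref{bc}) on the sphere $r=1$, which amounts to the coupling $\gamma r^{1-2\nu}$. For $N\geq3$, let $\psi_\Omega=\Delta^kf$ be a function on this sphere that vanishes near the triple collisions. Define $B_\Omega$ as in (\ref{forms}), and put
\[
Q_\Omega[\psi_\Omega]=\int\Delta^{2k}|\nabla f|^2+\kappa_N^2\|\psi_\Omega\|^2,\qquad
\kappa_N=\tfrac12\big(kN(N-1)+N-3\big).
\]
By (\ref{cal}), $Q_\Omega+2\gamma B_\Omega$ is the form of $M_N=H_\Omega+(N-3)^2/4$, where $H_\Omega$ is the angular Hamiltonian. An eigenvalue $\lambda$ of $M_N$ produces the radial potential $(\lambda-\frac14)/r^2$. The energy is therefore unbounded below if $\lambda<0$, and no radial boundary condition is needed if $\lambda\geq1$. We claim that {\em $M_N$ is self-adjoint with discrete spectrum, and}
\begin{equation}
M_N\geq\tfrac12\kappa_N^2-C\big(1+|\gamma|^{2/(2\nu-1)}N\big).
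\label{angular}
\end{equation}
Since $\kappa_N^2\sim k^2N^4/4$, {\em every angular boundary condition is permissible for all sufficiently large $N$.}

To see this, let $\psi_\Omega$ be normalized and put $\psi=r^{1-N/2}u(r)\psi_\Omega$, with a fixed normalized $u\in C_c^\infty(1,2)$. Then
\[
Q[\psi]=\int|u'|^2+\big(Q_\Omega-\tfrac14\big)\int\frac{|u|^2}{r^2}\leq C+Q_\Omega,\qquad
B[\psi]=B_\Omega\int\frac{|u|^2}{r^{s}}\geq\tfrac14B_\Omega .
\]
By (\ref{trace}), $B_\Omega$ has relative bound zero, and $2|\gamma|B_\Omega\leq\frac12Q_\Omega+C(1+|\gamma|^{2/(2\nu-1)}N)$. This gives (\ref{angular}). The spectrum is discrete by the compactness noted above.

\section{Bound states for attractive boundary conditions}

\subsection{Preparations}

Placing two clusters far apart and using (\ref{cut}), we see that $\cE_{M+M'}\leq\cE_M+\cE_{M'}$. In particular, $\cE_N$ is non-increasing. By subadditivity and (\ref{stab}),
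\begin{equation}
-b=\lim_{N\to\infty}\frac{\cE_N}N=\inf_N\frac{\cE_N}N>-\infty .
\label{b}
\end{equation}
If $\gamma\geq0$, then $\cE_N=0$. For the rest of this section let $\gamma<0$. For $A_0$ large, a normalized multiple $\eta$ of $(1-a/A_0)_+$ satisfies
\begin{equation}
\int_0^\infty a^{2k}\eta^2\,da=1,\qquad
2\int_0^\infty a^{2k}\eta'^2\,da+2\gamma\,\eta(0)^2=-\eps_0<0,
\label{pair}
\end{equation}
because $A_0^{2k-1}\to0$. Hence $\cE_2<0$ and $b>0$.

Put $\Sigma_N=\min_{0<p<N}(\cE_p+\cE_{N-p})$. Then
\begin{equation}
\inf\sigma_{\rm ess}(h_N)\geq\Sigma_N\geq\cE_N .
\label{hvz}
\end{equation}
For the first inequality, localize to $x_{1N}\leq2T$ and to $x_{1N}\geq T$. On the second region apply (\ref{window}) to the window of all gaps, followed by (\ref{cut}). With $\chi_0$ the cutoff for the first region, we get
\[
q[\psi]\geq(\Sigma_N-C_NT^{-2})\|\psi\|^2-C_N\|\chi_0\psi\|^2 .
\]
The last term is compact on the form domain, and $T$ is arbitrary.

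Finally, if $\psi$ is a normalized ground state of $h_N$ and $\chi$ is a bounded real Lipschitz function, then the eigenvalue equation gives
\begin{equation}
q[\chi\psi]-\cE_N\|\chi\psi\|^2=\av{|\nabla\chi|^2}_\psi .
\label{gs}
\end{equation}

\subsection{The case $\nu<1$: a liquid drop}

{\em Let $\nu<1$ and $\gamma<0$. For every $N\geq2$, $\cE_N$ is an isolated eigenvalue of $h_N$. Every normalized ground state satisfies}
\begin{equation}
\av{e^{ca_p}}\leq C\quad\hbox{\em for all }p,\qquad cN\leq\av{x_N-x_1}\leq CN ,
\label{size}
\end{equation}
{\em and the energy obeys}
\begin{equation}
c\log N\leq\cE_N+bN\leq C\log N .
\label{log}
\end{equation}
{\em If $8\nu(1-\nu)(N-1)^2>N$, then $h_N$ has infinitely many eigenvalues below its essential spectrum.}

\medskip

Here $k>0$ and $g<0$. The proof rests on the fact that joining two clusters lowers the energy by a definite amount, whatever their sizes. Fix a cut $\pi=\{p\}$. Let $F$ be a normalized function of the gaps other than $a_p$, admissible for both clusters. Let $Y_p$ be the value of $X_p-a_p^{-2}$ at $a_p=A_0$; it is a bounded non-negative function of the other gaps. We show in Appendix B that
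\begin{equation}
\cE_N\leq q_\pi[F]-\eps_0+g\av{Y_p}_F .
\label{glue}
\end{equation}
Taking for $F$ a product of almost minimizing states gives $\cE_N\leq\Sigma_N-\eps_0$. By (\ref{hvz}), $\cE_N$ is an isolated eigenvalue.

Next fix $A\geq A_0$ with $|g|/A^2\leq\eps_0/2$. We claim that
\begin{equation}
q[\varphi]\geq(\cE_N+\tfrac12\eps_0)\|\varphi\|^2\qquad\hbox{if $\varphi$ is supported in }a_p\geq A .
\label{long}
\end{equation}
Let $\varphi$ be normalized, and set $F=(\int|\varphi|^2da_p)^{1/2}$. Replace the variable $a_p$ by the distance $z$ between the centres of mass of the two clusters. This has unit Jacobian, and the kinetic energy separates into a part in $z$ and the internal parts. We drop the first and apply the Cauchy--Schwarz inequality to the others. The boundary terms of $F$ and $\varphi$ agree, so $q_\pi[F]\leq q_\pi[\varphi]$. On the support of $\varphi$ we have $X_p\leq Y_p+A^{-2}$. As $g<0$, (\ref{cut}) gives
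\[
q[\varphi]\geq q_\pi[F]+g\av{Y_p}_F-|g|A^{-2},
\]
and (\ref{long}) follows from (\ref{glue}).

Now let $\psi$ be a ground state, and put $\chi=\min(e^{\lambda(a_p-A)_+},T)-1$ with $16\lambda^2=\eps_0$ and $T>1$. Then $|\nabla\chi|^2\leq4\lambda^2(\chi^2+1)$, so that (\ref{gs}) and (\ref{long}) imply $\av{\chi^2}\leq1$. Letting $T\to\infty$ proves the exponential bound in (\ref{size}), and with it the upper bound on the length. By (\ref{stab}) we have $Q[\psi]\leq CN$. By (\ref{trace}), the expected number of gaps shorter than $t$ is then at most $Ct^sN$. Choosing $t$ small gives the lower bound on the length.

To bound the energy from below, apply (\ref{glue}) to two copies of the $N$-particle ground state. For $2\leq d\leq N$ there are $d$ pairs at label distance $d$ across the cut, and their mean distance is at most $Cd$. Jensen's inequality gives $\av{Y_p}\geq c\sum_{d=2}^N1/d\geq\frac c2\log N$. Therefore
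\[
-2bN\leq\cE_{2N}\leq2\cE_N-c\log N ,
\]
which is the first half of (\ref{log}). For the second half, apply (\ref{error}) to the ground state. Each cluster has energy at least $\cE_{n+R}$, so
\[
\cE_N\geq\Big(\frac Nn+2\Big)\cE_{n+R}-C\,\frac{\log n}n\,N .
\]
Dividing by $N$ and letting $N\to\infty$, we obtain $\cE_{n+R}\leq-bn+C\log n$.

It remains to construct the excited states. The mechanism is the supercritical inverse square attraction familiar from the Efimov effect \cite{Efimov}. Choose $p$ with $\cE_p+\cE_{N-p}=\Sigma_N$, and cut off the ground states of both clusters at length $Z/4$. By (\ref{gs}) this changes their energies by $o(Z^{-2})$. Multiply their product by $u(z/Z)$, with $u\in C_c^\infty(1,\infty)$. By convexity $X_p\geq p(N-p)/z^2$. For normalized $u$, the energy of the resulting state is thus at most
\[
\Sigma_N+Z^{-2}\Big(\frac N{p(N-p)}\int|u'|^2-|g|\,p(N-p)\int\frac{|u|^2}{z^2}+o(1)\Big).
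\]
Since $p(N-p)\geq N-1$, and the constant $\frac14$ in Hardy's inequality is sharp, the bracket can be made negative if $4|g|(N-1)^2>N$. A rapidly growing sequence of values of $Z$ gives infinitely many states with disjoint supports and energies below $\Sigma_N$. The claim follows from (\ref{hvz}) and the min-max principle.

\subsection{The case $\nu>1$: fission}

{\em Let $\nu>1$. If $\cE_N$ is an eigenvalue of $h_N$, then}
\begin{equation}
\nu(\nu-1)\sum_{d=1}^{N-1}\frac{N-d}d\leq N-1 ,
\label{fission}
\end{equation}
{\em and in particular $N\leq N_0=\exp\big(1+1/(\nu(\nu-1))\big)$. Every $\cE_N$ is a sum of energies $\cE_M$ of clusters with $M\leq N_0$. Moreover,}
\begin{equation}
b=\max_{M\leq N_0}\frac{|\cE_M|}M,\qquad 0\leq\cE_N+bN\leq bN_0 .
\label{molecules}
\end{equation}

\medskip

Now $g>0$. Let $\psi$ be a ground state and put $\chi=\min((a_p-t)_+,1/t)$. By (\ref{cut}) and subadditivity,
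\[
q[\chi\psi]\geq\cE_N\|\chi\psi\|^2+g\av{\chi^2X_p}.
\]
Since $|\nabla\chi|^2\leq2$, it follows from (\ref{gs}), on letting $t\to0$, that $g\av{a_p^2X_p}\leq2$. On the other hand, the Cauchy--Schwarz inequality gives the pointwise bound
\[
\sum_pa_p^2X_p=\sum_{i<j}\frac{a_i^2+\dots+a_{j-1}^2}{(a_i+\dots+a_{j-1})^2}\geq\sum_{i<j}\frac1{j-i}.
\]
Summing over $p$ proves (\ref{fission}). The sum in (\ref{fission}) exceeds $N(\log N-1)$, whence $N\leq N_0$.

For $N>N_0$ we must have $\cE_N=\Sigma_N$, by (\ref{hvz}). Iterating, we write $\cE_N$ as a sum of cluster energies with $M\leq N_0$. This gives the formula for $b$. If the maximum is attained at $M$, then $\cE_N\leq\lfloor N/M\rfloor\cE_M\leq-bN+bM$, which completes the proof.

For example, if $\nu(\nu-1)>9/13$, then (\ref{fission}) excludes a ground state for all $N\geq4$, however strong the attraction $\gamma$ may be.

\section{The thermodynamic limit}

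\subsection{The energy density}

Let $E(n,L)$ be the infimum of $q$ over normalized $\psi\in\cD_n$ supported in $[0,L]^n$. {\em For every $\gamma\in\bR\cup\{\infty\}$ and $\rho\geq0$, the limit}
\begin{equation}
e(\rho)=\lim_{L\to\infty,\ n/L\to\rho}\frac{E(n,L)}L
\label{e}
\end{equation}
{\em exists. The function $e$ is convex, and $c\rho^3-C\rho\leq e(\rho)\leq C\rho^3$.}

The proof uses a packing inequality. Take intervals $J_i$ of lengths $L_i$, which remain disjoint when margins $\eps L_i$ are added on both sides. Put $n_i\leq ML_i$ particles into $J_i$. For $t\in J_i$ and $t'\in J_j$ we have $|t-t'|\leq(1+1/\eps)\dist(J_i,J_j)$, and hence
\[
\sum_{j\neq i}\frac{n_in_j}{\dist(J_i,J_j)^2}\leq C_\eps M^2\sum_{j\neq i}\int_{J_i}\int_{J_j}\frac{dt\,dt'}{(t-t')^2}\leq C_\eps M^2 .
\]
By (\ref{cut}), the interaction in a product state is therefore at most $C_\eps M^2$ per box. Using boxes with one particle each for the upper bound, and (\ref{W}), (\ref{hardy}), (\ref{stab}) for the lower bound, we find
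\begin{equation}
c\,(n-R)_+^3/L^2-Cn\leq E(n,L)\leq Cn^3/L^2 .
\label{box}
\end{equation}
This settles the case $\rho=0$.

For $\rho>0$, define $e(\rho)$ as the lower limit in (\ref{e}). Given a small $\eps$, choose $(n,L)$ with $|n/L-\rho|\leq\eps\rho$ and $E(n,L)\leq(e(\rho)+\eps)L$. Take $L$ so large that the interaction per box, for $M=7\rho$, is at most $\eps L$. Suppose that $\Lambda\to\infty$ and $N/\Lambda\to\rho$. Place $\lfloor(1-5\eps)\Lambda/L\rfloor$ copies of this box in $[0,\Lambda]$. At most $7\eps\rho\Lambda$ particles are left over, and we put them into one more box of length $\eps\Lambda$. This gives $\limsup E(N,\Lambda)/\Lambda\leq e(\rho)+C_\rho\eps$, so the limit exists. Convexity follows by packing two boxes, with $\eps\to0$ sufficiently slowly.

As $e$ is continuous, the convergence in (\ref{e}) is uniform for bounded densities. Define the pressure by $P(\mu)=\sup_\rho(\mu\rho-e(\rho))\geq0$. Then, for $\mu$ in any compact set and for all $n$ and $L$,
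\begin{equation}
E(n,L)\geq\mu n-(P(\mu)+\eps)L-C_\eps .
\label{pressure}
\end{equation}
Indeed, this follows from (\ref{box}) if $n/L$ is large or $n$ is bounded, and from the uniform convergence in the remaining case.

\subsection{Existence and absence of a liquid phase}

By (\ref{b}) we always have $e(\rho)\geq-b\rho$. {\em If $\nu<1$ and $\gamma<0$, then equality holds on an interval $[0,\rho_*]$ with $\rho_*>0$. In all other cases the inequality is strict for every $\rho>0$.}

In the first case, (\ref{size}) shows that at least half of the mass of the ground state lies in a region $x_{1N}\leq CN$. Cut the state off at twice this length, and localize the centre of mass in an interval of length $N$. By (\ref{gs}) this costs $O(N^{-2})$. Thus $E(N,C'N)\leq\cE_N+O(1)$, so equality holds at $\rho=1/C'$. By convexity it holds for all smaller $\rho$.

If $\gamma\geq0$, then $b=0$, and $e(\rho)\geq c\rho^3$ by (\ref{W}) and (\ref{hardy}). Finally, let $\nu>1$ and $\gamma<0$. Apply (\ref{split}) to an almost minimizing state in a box, for which $Q\leq C_\rho N$. The clusters have total energy at least $-bN$. Since $g>0$, we can use (\ref{grad}), the lower bound in (\ref{cross}), and (\ref{W}). In the limit we obtain
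\[
e(\rho)+b\rho\geq\frac1n\Big(\frac g2\,\rho^3\sum_{d=2R}^n\frac1d-C_\rho\Big).
\]
The right hand side is positive for large $n$.

\subsection{Slowly varying traps}

Let $V$ be continuous on $\bR$ and tend to $+\infty$ at infinity. Let $E_N^V$ be the infimum of $q[\psi]+\av{\sum_iV(x_i/N)}$ over normalized $\psi\in\cD_N$. {\em Then}
\begin{equation}
\lim_{N\to\infty}\frac{E_N^V}N=\inf\Big\{\int\big(e(\varrho)+V\varrho\big)\,dt\ :\ \varrho\geq0,\ \int\varrho\,dt=1\Big\}.
\label{TF}
\end{equation}

For the upper bound it suffices to consider step functions $\varrho$ with short steps. We fill each step, dilated by $N$, with one box, and use the packing inequality and (\ref{e}). For the lower bound, note that the infimum is a convex function of the prescribed mass, with Legendre transform $\int P(\mu-V)$. It is therefore enough to prove, for each $\mu$, that
\begin{equation}
\liminf E_N^V/N\geq\mu-\int P(\mu-V(t))\,dt .
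\label{dual}
\end{equation}

Put $\phi=\max(\mu-V,-b)$. This function is uniformly continuous and equals $-b$ outside some interval $[-T,T]$. Also $P(\phi)=P(\mu-V)$, because $P$ vanishes on $(-\infty,-b]$. It suffices to bound $q-\av{\sum\phi(x_i/N)}$ from below on states with $Q\leq CN$.

Split such a state into clusters by (\ref{error}). Then localize the first and the last particle of each cluster to within distance 1 of an integer. By (\ref{ims}) this costs $O(1)$ per cluster. Each cluster is now confined to an interval $J$ of integer length, and these intervals become disjoint if each is shortened by 2 at both ends.

Fix $\eps>0$, and choose $\delta\leq1$ so that $P(\phi)$ oscillates by at most $\eps$ on intervals of length $\delta$. There are three kinds of clusters.
\begin{itemize}
\item If $J$ does not meet $[-NT,NT]$, the contribution is non-negative by (\ref{b}).
\item At most $O(1/\delta)$ of the other intervals are longer than $\delta N$. Each of these clusters contributes at least $-Cn$.
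\item For the remaining clusters we apply (\ref{pressure}), with the maximum of $\phi(t/N)$ on $J$ as chemical potential. Each contributes at least $-\int_J\big(P(\phi(t/N))+2\eps\big)dt-C_\eps$.
\end{itemize}
Summing the contributions, we get
\[
\liminf\frac{E_N^V}N\geq\mu-\int P(\mu-V)-2\eps(2T+2)-\frac{C_\eps+C\log n}n .
\]
Letting $n\to\infty$ and then $\eps\to0$ proves (\ref{dual}).

\section{Limiting cases of the equation of state}

We now write $e_\gamma$ and $E_\gamma$ to show the dependence on the boundary condition. By scaling, $e_\gamma(\rho)=\rho^3e_{\gamma\rho^{1-2\nu}}(1)$.

\subsection{The cases $\gamma=\infty$ and $\gamma=0$}

In these cases $e=K\rho^3$ with $K>0$. Suppose that the exponent $k$ in (\ref{forms}) is positive. Then (\ref{field}) with $v=x/N$ gives
\[
Q[\psi]+N^{-2}\av{|x|^2}\geq\big(1+k(N-1)\big)\|\psi\|^2 .
\]
Equality holds for Calogero's ground state $\Delta^ke^{-|x|^2/2N}$. This lies in the form domain, since for $k>0$ the inverse square size of any triple is integrable against its density. For $V(t)=t^2$ the left hand side of (\ref{TF}) is thus $k$, while the right hand side is $\sqrt{3K}/\pi$. We recover the values known from Sutherland's model on the circle \cite{Suth}:
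\begin{equation}
e_\infty(\rho)=\frac{\pi^2\nu^2}3\rho^3,\qquad
e_0(\rho)=\frac{\pi^2(1-\nu)^2}3\rho^3\quad\hbox{if }\nu<1 .
\label{explicit}
\end{equation}

\subsection{High density}

Taking $\eps=\rho^{s-2}$ in (\ref{trace}) shows that {\em for every real $\gamma$,}
\begin{equation}
e_\gamma(\rho)=e_0(\rho)+O(\rho^{4-2\nu})\qquad\hbox{\em as }\rho\to\infty .
\label{dense}
\end{equation}

\subsection{Low density}

{\em For every $\gamma>0$ we have $e_\gamma(\rho)/\rho^3\to\pi^2\nu^2/3$ as $\rho\to0$.} For $\nu<1$, a repulsive boundary condition therefore interpolates between the two formulae in (\ref{explicit}) as the density grows.

We must show that $e_\gamma(1)\to e_\infty(1)$ as $\gamma\to\infty$. Clearly $e_\gamma\leq e_\infty$. We first check that $E_\gamma(m,L)\to E_\infty(m,L)$ for fixed $m$ and $L$. Put $h=\Delta^{2\nu-1}+\delta$ and $\tilde\psi=\Delta^\nu f/h$. Since $\Delta$ is harmonic, $\Delta^{2k}\nabla h=(2\nu-1)\nabla\Delta$ is divergence free. Partial integration gives
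\[
\int\Delta^{2\nu}|\nabla(f/h)|^2\leq\int\Delta^{2k}h^2|\nabla(f/h)|^2
=Q[\psi]+\frac{2\nu-1}\delta\int_{\partial\cC_m}|\nabla\Delta|\,|f|^2 .
\]
The left hand side is the energy of $\tilde\psi$ for $\gamma=\infty$. The last term is at most $C_{m,L}\delta^{-1}B[\psi]$, so the right hand side is at most $q[\psi]$ when $\gamma$ is large. By (\ref{trace}), $\|\tilde\psi\|\to1$ as $\delta\to0$, uniformly over normalized $\psi$ with bounded $Q[\psi]$. This proves the convergence.

Now fix $\mu,\eps,n$, and let $P_\infty$ be the pressure for $\gamma=\infty$. If $\gamma$ is large, then
\[
E_\gamma(m,L)\geq\mu m-(P_\infty(\mu)+\eps)L-C_\eps-1
\]
for all $m\leq n+R$ and all integers $L\geq1$. Indeed, the right hand side is negative except for finitely many pairs $(m,L)$, and for these we use (\ref{pressure}) and the convergence just proved. Apply the decomposition of Section 6.3 to a state in $[0,N]^N$. Its errors are uniform in $\gamma\geq0$, so
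\[
\liminf_{\gamma\to\infty}e_\gamma(1)\geq\mu-P_\infty(\mu)-\eps-\frac{C_\eps+C\log n}n .
\]
We let $n\to\infty$, then $\eps\to0$, and maximize over $\mu$.

\section{Conclusion}

All the two-body boundary conditions considered here give thermodynamically stable matter when $\nu\neq1$, but they describe different substances. Non-attractive conditions give a gas. Attractive conditions give a self-bound liquid if $\nu<1$, and a collection of molecules of bounded size if $\nu>1$. The collapse (\ref{mcg}) occurs only at the point between these two regimes.

We have not computed the binding energy $b$, the saturation density $\rho_*$, or the constant $e_0(1)$ for $\nu>1$. Nor do we claim that the bound $N_0$ is optimal. Additional contact interactions at triple and higher collisions lie outside our treatment.

The most interesting question may concern positive temperature. By (\ref{log}), the ends of a drop cost an energy of order $\log N$. This is the situation in which the Ising chain with inverse square coupling has a phase transition \cite{Thouless,FS}. We expect that for $\nu<1$ and $\gamma<0$ the liquid coexists with its vapour at small positive temperatures, but we have no proof.

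\appendix

\section{Proof of the Hardy inequality}

We prove (\ref{hardy}) for any $k>-\frac12$ with $k\neq0$. In this appendix $c$ and $C$ are absolute constants. Let $N>R\geq12$, and consider the intervals $I_i=[x_i,x_{i+R}]$. Their lengths $\ell_i$ are positive on the support of $\psi$. Introduce the local length scale
\[
y(t)=\min_i\big(\ell_i+\tfrac12\dist(t,I_i)\big).
\]
It is $\frac12$-Lipschitz in $t$ and $\frac32$-Lipschitz in each $x_j$, and $y\leq\ell_i$ on $I_i$. Hence $S=\sum_jy(x_j)^{-2}$ satisfies $S\geq W_R$. Define
\[
u_{ij}=\Big|\int_{x_i}^{x_j}\frac{dt}{y(t)}\Big|,\qquad
\theta_{ij}=(1-u_{ij}^2)_+,\qquad
v_i=k\sum_{j\neq i}\frac{1-\theta_{ij}}{x_i-x_j}.
\]
The field $v$ is Lipschitz near the support of $\psi$, and $v_i=v_j$ when $x_i=x_j$. Thus (\ref{field}) applies and gives $Q[\psi]\geq\av{\dv v+|w|^2-|w-v|^2}$.

Expanding the squares, we find
\[
|w|^2-|w-v|^2=2k^2\sum_{i<j}\frac{1-\theta_{ij}^2}{x_{ij}^2}+2k^2\sum_{i<j<l}T_{ijl},
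\]
where
\[
T_{ijl}=\frac{\theta_{ij}(\theta_{jl}-\theta_{il})}{x_{ij}x_{il}}+\frac{\theta_{jl}(\theta_{ij}-\theta_{il})}{x_{jl}x_{il}} .
\]
All these terms are non-negative, because $u_{il}=u_{ij}+u_{jl}$. We shall show that
\begin{equation}
\sum_{i<j<l}T_{ijl}\geq cR^2S,\qquad |\dv v|\leq C|k|RS .
\label{A1}
\end{equation}
It follows that $Q[\psi]\geq(ck^2R^2-C|k|R)\av S$, which is (\ref{hardy}) for $R$ large enough.

Call $I_i$ good if $y\geq\ell_i/2$ on it. If $I_i$ attains the minimum in the definition of $y(t)$, then it is good. Indeed, for $t'\in I_i$ we have
\[
y(t')\geq y(t)-\tfrac12\big(\dist(t,I_i)+\ell_i\big)=\ell_i/2 .
\]
The lengths of two intersecting good intervals differ by a factor of at most 2. Let $\cF$ be a maximal family of disjoint good intervals. For each $t$, the minimizing interval meets some $I_i\in\cF$, and then $\ell_i+\dist(t,I_i)\leq3y(t)$. Consequently $\int y^{-3}dt\leq C\sum_\cF\ell_i^{-2}$.

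Next, $y(x_j)^{-2}$ is at most $C$ times the integral of $y^{-3}$ over $|t-x_j|<y(x_j)/4$. For such $t$ we have $|t-x_j|<\frac27y(t)$. At most $R$ particles can be this close to $t$, for otherwise the definition of $y$ would give $y(t)<\frac57y(t)$. Hence
\begin{equation}
S\leq CR\int y^{-3}dt\leq CR\sum_\cF\ell_i^{-2}.
\label{A2}
\end{equation}

Divide an interval of $\cF$, of length $\ell$, into four equal parts. One part contains at least $R/4$ particles. For any three of these, $i<j<l$, we have $u_{il}\leq\frac12$, so that the factors $\theta$ are at least $\frac34$. Moreover,
\[
\theta_{jl}-\theta_{il}=u_{ij}(u_{il}+u_{jl})\geq x_{ij}x_{il}/\ell^2 .
\]
Thus $T_{ijl}\geq\frac34\ell^{-2}$, and there are at least $(R/12)^3$ such triples. Together with (\ref{A2}), this proves the first inequality in (\ref{A1}).

Finally,
\[
\dv v=k\sum_{i<j}(\partial_j-\partial_i)\frac{1-\theta_{ij}}{x_{ij}} .
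\]
If $u_{ij}<1$, then $y$ varies by a factor of at most $e^{1/2}$ on $[x_i,x_j]$. In this case $x_{ij}\leq Cy(x_i)$ and $|\partial_iu_{ij}|+|\partial_ju_{ij}|\leq C/y(x_i)$, where the dependence of $y$ on the particle positions is included. The summand is then bounded by $Cy(x_i)^{-2}$. If $u_{ij}\geq1$, then $x_{ij}\geq\frac23y(x_i)$, and the summand has modulus $2x_{ij}^{-2}$. In both cases it is bounded by $C\min(y(x_i)^{-2},x_{ij}^{-2})$, almost everywhere. The pairs with $j-i\leq R$ therefore contribute at most $CRS$ to the sum. By (\ref{W}), the others contribute at most $C\sum_{d>R}W_d\leq CRW_R\leq CRS$. This completes the proof of (\ref{A1}).

\section{Joining two clusters}

We prove (\ref{glue}), assuming $0<k<\frac12$. Write $F=\Delta_\pi^kG$. We may take $G$ real, since passing to the modulus does not raise $q_\pi$. With $\eta$ from (\ref{pair}), consider the normalized function
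\[
\Psi=F\,a_p^k\,\eta(a_p).
\]
Put ${\bf n}=\nabla a_p$, $w'=k\nabla\log\Delta_\pi$, $w''=k{\bf n}/a_p$ and $X'=X_p-a_p^{-2}$. The field $v=w-w'-w''$ is smooth away from the triple collisions. As $k>0$, (\ref{field}) applies to it, and with (\ref{cal}) we obtain
\begin{equation}
Q[\psi]=\|(\nabla-w'-w'')\psi\|^2+\av{gX'-2w'\cdot w''}_\psi
\label{B1}
\end{equation}
for all admissible $\psi$.

The function $\Psi$ becomes admissible when we cut it off where $a_{p-1}+a_p$ or $a_p+a_{p+1}$ is smaller than $\delta$. Since $k>0$, the functions $(a_p+a_{p\pm1})^{-2}$, $X'$ and $w'\cdot w''$ are integrable against $\Psi^2$. By dominated convergence, the right hand side of (\ref{B1}) for the cut off function tends to its value at $\Psi$ as $\delta\to0$. Likewise $B$ tends to $B_\pi[F]+\eta(0)^2$, where $B_\pi$ is the sum of the boundary terms of the two clusters.

Now $(\nabla-w'-w'')\Psi=\Delta_\pi^ka_p^k(\eta\nabla G+G\eta'\,{\bf n})$. Its squared norm is
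\[
Q_\pi[F]+2\int a^{2k}\eta'^2\,da+2\Big(\int a^{2k}\eta\eta'\,da\Big)\Big(\int\Delta_\pi^{2k}\,G\;{\bf n}\cdot\nabla G\Big).
\]
We integrate by parts in the last two integrals. There are no boundary terms, again because $k>0$. The integrals equal $-kI$ and $-J$, where
\[
I=\int a^{2k-1}\eta^2\,da,\qquad J=\av{{\bf n}\cdot w'}_F .
\]
The cross term is thus $2kIJ$, and it cancels $-2\av{w'\cdot w''}_\Psi=-2kIJ$. Adding the boundary terms and using (\ref{pair}), we arrive at
\[
\cE_N\leq q_\pi[F]-\eps_0+g\av{X'}_\Psi .
\]
On the support of $\Psi$ we have $a_p\leq A_0$, and hence $X'\geq Y_p$. Since $g<0$, this proves (\ref{glue}). As $Y_p$ is bounded, the inequality extends by continuity to all $F$ in the form domain of the two clusters.

\begin{thebibliography}{99}

\bibitem{Cal3} F. Calogero, J. Math. Phys. 10 (1969) 2191.

\bibitem{CalN} F. Calogero, J. Math. Phys. 12 (1971) 419.

\bibitem{FTF} L. Feh\'er, I. Tsutsui and T. F\"ul\"op, Inequivalent quantizations of the three-particle Calogero model constructed by separation of variables, Nucl. Phys. B 715 (2005) 713; math-ph/0412095.

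\bibitem{Veigy} A. Dasni\`eres de Veigy, On the solution of the Calogero model and its generalization to the case of distinguishable particles, hep-th/9603050.

\bibitem{BG} B. Basu-Mallick and K.S. Gupta, Bound states in one-dimensional quantum $N$-body systems with inverse square interaction, hep-th/0109022.

\bibitem{LS} D. Lundholm and J.P. Solovej, Local exclusion and Lieb--Thirring inequalities for intermediate and fractional statistics, Ann. Henri Poincar\'e 15 (2014) 1061; arXiv:1301.3436.

\bibitem{LPS} D. Lundholm, F. Portmann and J.P. Solovej, Lieb--Thirring bounds for interacting Bose gases, Commun. Math. Phys. 335 (2015) 1019; arXiv:1402.4463.

\bibitem{McG} J.B. McGuire, J. Math. Phys. 5 (1964) 622.

\bibitem{JK} S.R. Jain and A. Khare, Phys. Lett. A 262 (1999) 35.

\bibitem{PBOC} S.M. Pittman, M. Beau, M. Olshanii and A. del Campo, Phys. Rev. B 95 (2017) 205135.

\bibitem{CFKS} H.L. Cycon, R.G. Froese, W. Kirsch and B. Simon, Schr\"odinger Operators, Springer, 1987.

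\bibitem{Ruelle} D. Ruelle, Statistical Mechanics: Rigorous Results, Benjamin, 1969.

\bibitem{Lieb} E.H. Lieb, Phys. Rev. A 29 (1984) 3018.

\bibitem{SB} D. Sen and R.K. Bhaduri, Phys. Rev. Lett. 74 (1995) 3912.

\bibitem{Efimov} V. Efimov, Phys. Lett. B 33 (1970) 563.

\bibitem{Suth} B. Sutherland, Phys. Rev. A 4 (1971) 2019.

\bibitem{Thouless} D.J. Thouless, Phys. Rev. 187 (1969) 732.

\bibitem{FS} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. 84 (1982) 87.

\end{thebibliography}

\end{document}
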